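\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Sym}[1]{\mathcal{S}_{#1}}
\newcommand{\sw}{\sim_{s}}
\newcommand{\hd}{\operatorname{head}}
\newcommand{\tl}{\operatorname{tail}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A converse to prefix exchanging for pattern-avoiding involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two permutations $\alpha,\beta\in\Sym{j}$ may be exchanged if, for all
$n$ and $\tau$, the patterns $\alpha\oplus\tau$ and $\beta\oplus\tau$
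are avoided by equally many involutions in $\Sym{n}$. When $\alpha$ and
$\beta$ are involutions, Jaggard gave a sufficient condition for this in
terms of symmetric rook placements on Ferrers boards. We prove that his
condition is also necessary. The same argument gives the converse of the
corresponding theorem of Backelin, West, and Xin for general
permutations.

We also treat prefixes which are not involutions. Exchanging preserves an
explicit final part of the prefix, and in particular an indecomposable
non-involution may be exchanged only with itself. We determine the
exchange class of every layered prefix and, with the help of a published
computation, of all but $O((j-7)!)$ of the $j!$ prefixes of length $j$.
\end{abstract}

\section{Introduction}\label{sec:intro}

We write $\sigma\le\pi$ if the permutation $\pi$ \emph{contains} the
pattern $\sigma$, that is, if some subsequence of $\pi$ is in the same
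relative order as $\sigma$. Otherwise $\pi$ \emph{avoids} $\sigma$. Let
$S_n(\sigma)$ and $I_n(\sigma)$ count the permutations and the
involutions in $\Sym{n}$ which avoid $\sigma$. The \emph{sum}
$\alpha\oplus\tau$ consists of $\alpha$ followed by a copy of $\tau$ on
larger letters. Every permutation is uniquely a sum of
\emph{indecomposable} permutations, its \emph{components}. Put
$\iota_k=12\ldots k$ and $J_k=k\ldots21$.

Following Jaggard~\cite{Jag}, we say that $\alpha,\beta\in\Sym{j}$
\emph{may be exchanged} if $I_n(\alpha\oplus\tau)=I_n(\beta\oplus\tau)$
for every $n$ and every permutation $\tau$. Jaggard found a sufficient
condition for two involutions to be exchangeable and verified it for
$\iota_k$ and $J_k$ with $k\le3$. Bousquet-M\'elou and
Steingr\'{\i}msson~\cite{BMS} verified it for all $k$. Let $\alpha^*$ be
obtained from $\alpha$ by replacing the first component with $\iota_k$ if
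that component is some $J_k$, and let $\alpha^*=\alpha$ otherwise. These
results show that $\alpha$ and $\beta$ may be exchanged whenever
$\alpha^*=\beta^*$.

This paper supplies the opposite direction. Here are two consequences of
our results. Recall that a permutation is \emph{layered} if all of its
components (its \emph{layers}) are decreasing.

\begin{cor}\label{cor:indec}
An indecomposable permutation which is not an involution may be exchanged
only with itself.
\end{cor}

\begin{theorem}\label{thm:layered}
A layered prefix $\alpha$ may be exchanged with $\beta$ if and only if
$\alpha^*=\beta^*$. In particular, the prefixes which may be exchanged
with $12\ldots j$ are exactly the $J_k\oplus\iota_{j-k}$ with
$1\le k\le j$.
\end{theorem}

Two definitions are needed for the general theorem.

\begin{defn}
A \emph{shape} is a finite union of rectangles $R(x,y)=[x]\times[y]$ of
boxes, where the first coordinate is the column and the origin is at the
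bottom left. A \emph{full placement} puts exactly one dot in each row and
column. An \emph{occurrence} of $\sigma$ is a set of dots which has
pattern $\sigma$ and lies in some $R(x,y)$ contained in the shape. Let
$\lambda(\sigma)$ count the full placements on $\lambda$ with no
occurrence of $\sigma$. If $\lambda$ is self-conjugate, let
$\lambda_{sym}(\sigma)$ count those which are also symmetric about the
diagonal. We write
\begin{align*}
\alpha\sw\beta&\quad\text{if $\lambda(\alpha)=\lambda(\beta)$ for every shape $\lambda$,}\\
\alpha\approx\beta&\quad\text{if $\lambda_{sym}(\alpha)=\lambda_{sym}(\beta)$ for every self-conjugate shape $\lambda$.}
\end{align*}
\end{defn}

\noindent The first relation is \emph{shape-Wilf-equivalence}. The second
is Jaggard's condition.

\begin{defn}
Let $\alpha$ have components $\alpha_1,\ldots,\alpha_s$, and let $i\ge0$
be the largest index with
$\alpha_1\oplus\cdots\oplus\alpha_i\le\alpha^{-1}$. We set
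\[
\hd(\alpha)=\alpha_1\oplus\cdots\oplus\alpha_i,\qquad
\tl(\alpha)=\alpha_{i+1}\oplus\cdots\oplus\alpha_s .
\]
\end{defn}

\begin{ex}
The tail of $\alpha$ is empty exactly when $\alpha$ is an involution. An
indecomposable non-involution has an empty head. The permutation
$21\oplus231\oplus1$ has head $21$, while $231\oplus312$ has head $231$.
\end{ex}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\alpha,\beta\in\Sym{j}$.
\begin{enumerate}
\item[(i)] The prefixes $\alpha$ and $\beta$ may be exchanged if and only
if $\alpha\oplus\tau\approx\beta\oplus\tau$ for every $\tau$.
\item[(ii)] If they may be exchanged, then $\tl(\alpha)=\tl(\beta)$ and
$\hd(\alpha)\sw\hd(\beta)$.
\item[(iii)] Suppose that $\hd(\alpha)$ is an involution, possibly empty.
Then $\alpha$ and $\beta$ may be exchanged if and only if
$\tl(\alpha)=\tl(\beta)$, $\hd(\beta)$ is an involution, and
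$\hd(\alpha)\approx\hd(\beta)$.
\end{enumerate}
In particular, an involution $\alpha$ may be exchanged with $\beta$ if
and only if $\beta$ is an involution and $\alpha\approx\beta$.
\end{theorem}

\noindent Corollary~\ref{cor:indec} is the case of an empty head. We
expect that $\alpha^*=\beta^*$ is necessary for every exchange. We do not
prove this in full, but we prove it when the head of $\alpha$ is layered
or has length at most $6$. The second case uses a computation reported
in~\cite{Vat}.

Section~\ref{sec:back} fixes notation and recalls earlier work. In
Section~\ref{sec:gen} we prove that Jaggard's condition is necessary and
that a common suffix can be cancelled. Section~\ref{sec:noninv} deals
with non-involutions and completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:layered} treats layered prefixes and the pair $231$,
$312$. Section~\ref{sec:class} collects the resulting classification and
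the questions which remain.

\section{Background}\label{sec:back}

\subsection{General preliminaries}

We identify a permutation with its graph, a full placement on a square.
The involutions are then the symmetric placements. A symmetric placement
contains $\sigma$ if and only if it contains $\sigma^{-1}$. A box or dot
is \emph{southwest} of a set of dots if it is strictly to the left of and
strictly below each of them. The \emph{skew sum} $\sigma\ominus\tau$
consists of $\sigma$ followed by a copy of $\tau$ on smaller letters. We
write $\pi^{[b]}$ for the pattern of the $b$ lowest dots of $\pi$.

The \emph{order} of a shape which has a full placement is its number of
columns. A \emph{corner} is a box which is maximal in the componentwise
order. If $(x,y)$ is a corner of a shape of order $n$, then every full
placement has exactly $x+y-n$ dots in $R(x,y)$. As in~\cite{JJ}, we call
this number the \emph{level} of the corner. These dots include one in
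column $x$ and one in row $y$. Hence the sets of dots belonging to two
different corners are incomparable under inclusion.

A \emph{run} is a set of dots in consecutive columns whose heights form a
sequence $v,v+1,v+2,\ldots$ or $v,v-1,v-2,\ldots$. When $\sigma\le\pi$
and $|\pi|=|\sigma|+1$, call a dot of $\pi$ \emph{spare} if deleting it
leaves $\sigma$. The next fact is standard; see~\cite{Hom}.

\begin{lemma}\label{lem:run}
The spare dots of $\pi$ form a run.
\end{lemma}
\begin{proof}
Let the leftmost and rightmost spare dots be in columns $i<i'$. After
complementing if necessary, we have $\pi_i<\pi_{i'}$. Write $[\,\cdot\,]$
for the truth value of a statement. Computing $\sigma_l$ in two ways for
$i\le l<i'$ gives
\[
\pi_{l+1}-[\pi_{l+1}>\pi_i]=\pi_l-[\pi_l>\pi_{i'}].
\]
By induction $\pi_{l+1}=\pi_l+1$ for these $l$. So columns
$i,\ldots,i'$ hold a run, and all of its dots are spare.
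\end{proof}

\subsection{Pattern avoidance background}

Prefix exchanging began with general permutations. Building on work of
Babson and West~\cite{BW}, Backelin, West, and Xin~\cite{BWX} proved that
$\iota_k\sw J_k$, and that $\alpha\sw\beta$ implies
$\alpha\oplus\tau\sw\beta\oplus\tau$. Stankova and West~\cite{SW} proved
that $231\sw312$. Vatter~\cite[Question~3.5]{Vat} asks whether these
results generate all shape-Wilf-equivalences, and he reports that a
computer search confirms this for short patterns.

\begin{prop}[{\cite[Section~3]{Vat}}]\label{prop:comp}
If $\gamma\sw\delta$ and these patterns have length at most $6$, then
either $\gamma^*=\delta^*$ or
$\{\gamma,\delta\}=\{231\oplus\eta,\,312\oplus\eta\}$ for some $\eta$.
\end{prop}

\noindent We use Proposition~\ref{prop:comp} only in
Section~\ref{sec:class}. For involutions we rely on two theorems.

\begin{theorem}[Jaggard {\cite[Theorem~3.1]{Jag}}]\label{thm:jag}
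If $\alpha,\beta\in\Sym{j}$ are involutions and $\alpha\approx\beta$,
then $\alpha\oplus\tau\approx\beta\oplus\tau$ for every $\tau$. In
particular, $\alpha$ and $\beta$ may be exchanged.
\end{theorem}

\begin{theorem}[Bousquet-M\'elou and Steingr\'{\i}msson \cite{BMS}]\label{thm:bms}
For every $k$ we have $\iota_k\approx J_k$.
\end{theorem}

\noindent Krattenthaler~\cite{Kra} gave another proof of
Theorem~\ref{thm:bms}, and Yan, Wang, and Zhou~\cite{YWZ} refined the
exchange of $123$ and $321$ by peak sets. Dukes, Jel\'{\i}nek, Mansour,
and Reifegerste~\cite{DJMR} proved the other equivalences conjectured
in~\cite{Jag} and classified the patterns of length at most $7$ with
respect to avoidance by involutions. Their new equivalences are not
prefix exchanges.

We know of no earlier converse to Theorem~\ref{thm:jag} or to the theorem
of Backelin, West, and Xin on sums. The closest statement we have seen is
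a question of Burstein, recorded in~\cite{Vat}, which asks whether
Wilf-equivalence of $\alpha\oplus1$ and $\beta\oplus1$ already forces
$\alpha\sw\beta$. Theorem~\ref{thm:conv}(b) reaches this conclusion when
all suffixes are allowed. It does not settle the question for the single
suffix $1$.

\section{Some general machinery}\label{sec:gen}

The decomposition below is that of Babson and West~\cite{BW}, in the
symmetric form due to Jaggard~\cite{Jag}. It expresses the counts for
$\alpha\oplus\tau$ as linear combinations of the counts for $\alpha$.
Our task will be to invert this relation.

\begin{defn}
Fix a nonempty pattern $\tau$ and a symmetric full placement $P$ on a
self-conjugate shape $\mu$. A box is \emph{white} if it is southwest of
an occurrence of $\tau$ or of $\tau^{-1}$, and a dot is white if its box
is. The dots which are not white form the \emph{frame} $F$ of $P$. After
the rows and columns of $F$ are deleted, the white boxes form a
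self-conjugate shape $\lambda_F$. The white dots form a symmetric full
placement on $\lambda_F$, the \emph{core} of $P$.
\end{defn}

\begin{lemma}\label{lem:frame}
The white boxes depend only on $F$. The symmetric full placements with
frame $F$ are obtained by using each symmetric full placement on
$\lambda_F$ as the core. If $\alpha$ or $\tau$ is an involution, then
\begin{equation}\label{eq:frame}
\mu_{sym}(\alpha\oplus\tau)=\sum_F(\lambda_F)_{sym}(\alpha),
\end{equation}
where $F$ ranges over all frames on $\mu$.
\end{lemma}
\begin{proof}
Given a white box, choose an occurrence of $\tau^{\pm1}$ which makes it
white and which starts as far right as possible. This occurrence has no
white dot, since an occurrence northeast of such a dot would be a better
choice. So the white boxes are those southwest of occurrences inside $F$.

If we replace the core, these boxes stay white, and so the new frame is a
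subset of $F$. The previous paragraph, applied to the new placement,
shows that no other box becomes white. This proves the first two claims.

If $P$ contains $\alpha\oplus\tau$, then its core contains $\alpha$. If
the core contains $\alpha$, then $P$ contains $\alpha\oplus\tau$ or
$\alpha\oplus\tau^{-1}$. In the latter case it also contains
$\alpha^{-1}\oplus\tau$, and one of these two patterns equals
$\alpha\oplus\tau$ by hypothesis. This gives~\eqref{eq:frame}.
\end{proof}

There is an \emph{ordinary version} of the lemma, in which symmetry is
dropped and only occurrences of $\tau$ make boxes white. The same proof
gives $\mu(\alpha\oplus\tau)=\sum_F\lambda_F(\alpha)$ for all $\alpha$
and $\tau$.

\begin{remark}\label{rem:gaps}
Suppose that $\mu$ is a square. A frame is then described by its pattern
$\Pi$ together with the number of other columns in each \emph{gap}, where
gap $g$ follows exactly $g$ columns of the frame. (In the ordinary
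version the rows are described separately.)

Define the \emph{anchor} of an occurrence in $\Pi$ to be $(x,y)$, where
$x$ columns of $\Pi$ lie to its left and $y$ rows lie below it. A box in
column gap $g$ and row gap $h$ is white exactly when $(g,h)\le(x,y)$ for
the anchor of some occurrence of $\tau^{\pm1}$. If $\tau$ is an
involution, or in the ordinary version, it follows that $\lambda_F$ has
at most as many corners as $\tau$ has maximal anchors in $\Pi$.

Conversely, let $\Pi$ be an involution which avoids $1\oplus\tau$, and
insert empty rows and columns symmetrically. If these can be filled
symmetrically using only the boxes just described, then the dots of $\Pi$
form a frame. Indeed, the added dots are white, and by the proof of
Lemma~\ref{lem:frame} no dot of $\Pi$ is. The same holds without symmetry
in the ordinary version.
\end{remark}

Our suffixes will have the form
\[
\langle c_1,\ldots,c_k\rangle=\iota_{c_1}\ominus\cdots\ominus\iota_{c_k}.
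\]
We call the summands \emph{blocks}. The inverse of this permutation is
$\langle c_k,\ldots,c_1\rangle$. When one such permutation occurs in
another, each block goes into a single block, and different blocks go
into different blocks. These suffixes are useful because each additional
maximal anchor costs a whole block.

\begin{lemma}\label{lem:rigid}
Let $A$ and $B$ be nonempty sequences of positive integers less than $p$.
Put $\tau_N=\langle A,p^N,B\rangle$, where $p^N$ denotes $N$ \emph{long}
blocks of size $p$. Suppose that $|\Pi|\le|\tau_N|+c$ and $N>sc$. If
$\tau_N$ has at least $s$ maximal anchors in $\Pi$, then
$\tau_{N+s-1}\le\Pi$.
\end{lemma}
\begin{proof}
Choose occurrences $O_1,\ldots,O_s$ with maximal anchors $(x_t,y_t)$,
where $x_1<\cdots<x_s$ and $y_1>\cdots>y_s$. Each occurrence misses at
most $c$ dots of $\Pi$, so some long block $Z$ of $O_1$ lies in all of
them. As $Z$ is increasing and has $p$ dots, it is a long block of each
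$O_t$, say the $i_t$-th.

Write $O_t=O_t^-\cup Z\cup O_t^+$, with $O_t^-$ northwest of $Z$ and
$O_t^+$ southeast of $Z$. Then $O_t^-\cup Z\cup O_u^+$ is an occurrence
of $\tau_{N+i_t-i_u}$ with anchor $(x_t,y_u)$. If $i_{t+1}\ge i_t$,
deleting long blocks from $O_{t+1}^-\cup Z\cup O_t^+$ leaves an
occurrence of $\tau_N$ with anchor $(x_{t+1},y_t)$. This contradicts
maximality. Hence $i_1>\cdots>i_s$, and $O_1^-\cup Z\cup O_s^+$ contains
$\tau_{N+s-1}$.
\end{proof}

We can now prove the converse theorems. Neither part assumes that the
prefixes are involutions.

\begin{theorem}\label{thm:conv}
Let $\alpha,\beta\in\Sym{j}$.
\begin{enumerate}
\item[(a)] If $I_n(\alpha\oplus\tau)=I_n(\beta\oplus\tau)$ for all $n$
and all involutions $\tau$, then $\alpha\approx\beta$.
\item[(b)] If $S_n(\alpha\oplus\tau)=S_n(\beta\oplus\tau)$ for all $n$
and all $\tau$, then $\alpha\sw\beta$.
\end{enumerate}
\end{theorem}
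\begin{proof}
(a) Put $d(\lambda)=\lambda_{sym}(\alpha)-\lambda_{sym}(\beta)$, and
suppose that $d$ is not identically zero. Let $r$ be the least number of
corners of a shape with $d(\lambda)\ne0$. Let $m$ be the least order of
such a shape with $r$ corners.

The self-conjugate shapes with $r$ corners and $m$ columns are indexed by
the compositions $w=(w_1,\ldots,w_r)$ of $m$ into positive parts. To
obtain $\lambda^w$, cut $[m]$ into intervals of lengths $w_1,\ldots,w_r$,
and take the product of the $s$-th and $t$-th intervals whenever
$s+t\le r+1$. Consider the polynomial
\[
\Phi(q_2,\ldots,q_r)=\sum_w d(\lambda^w)\prod_{t=2}^r\binom{w_t+q_t-1}{w_t}.
\]
The factor indexed by $t$ has degree $w_t$ in $q_t$, and
$(w_2,\ldots,w_r)$ determines $w$. So the products are linearly
independent and $\Phi$ is nonzero. Choose integers
$1=q_1<q_2<\cdots<q_r$ at which $\Phi$ does not vanish. Next choose
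$p>\max(m,q_r)$, put $c=(r-1)p+m$, and choose $N>(r+1)c$. Let
\[
\tau=\tau_N=\langle q_1,\ldots,q_r,p^N,q_r,\ldots,q_1\rangle,\qquad n=|\tau|+c .
\]
As $\tau$ is an involution, \eqref{eq:frame} gives
\begin{equation}\label{eq:diff}
I_n(\alpha\oplus\tau)-I_n(\beta\oplus\tau)=\sum_F d(\lambda_F).
\end{equation}

Suppose that $d(\lambda_F)\ne0$, and let $\Pi$ be the pattern of $F$.
Then $\lambda_F$ has at least $r$ corners, so $\tau$ has at least $r$
maximal anchors in $\Pi$. It cannot have $r+1$, since
Lemma~\ref{lem:rigid} would then give $|\Pi|\ge|\tau|+rp>n$. So
$\lambda_F$ has exactly $r$ corners, and its order is at least $m$. By
Lemma~\ref{lem:rigid} again, $\Pi$ contains $\tau_{N+r-1}$, whose length
is $n-m$. Therefore $\Pi=\tau_{N+r-1}$, and $\lambda_F$ has order $m$.

We now count the frames with this pattern. Note that $\Pi$ avoids
$1\oplus\tau$, which is neither increasing nor a skew sum. Put
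$X_s=q_1+\cdots+q_s-1$. Suppose that an occurrence of $\tau$ begins in
the $s$-th block of $\Pi$ and ends in the $t$-th block from the end.
Since $\Pi$ has only $r-1$ more blocks than $\tau$, we have
$s+t\le r+1$, and the anchor is at most $(X_s,X_t)$. When $s+t=r+1$ this
anchor is attained. Indeed, the block sizes are unimodal, so $\tau$ fits
into consecutive blocks of $\Pi$ starting from the $s$-th, and we may use
the top dots of the first and last of these blocks. The maximal anchors
are thus the pairs $(X_s,X_{r+1-s})$ with $1\le s\le r$.

Let class $1$ consist of gap $0$. For $2\le t\le r$, let class $t$
consist of the $q_t$ gaps $g$ with $X_{t-1}<g\le X_t$. Every column
outside $F$ holds a white dot, so it lies in one of these classes; say
$w_t$ of them lie in class $t$. If some $w_t$ is $0$, then $\lambda_F$
has fewer than $r$ corners. Otherwise $\lambda_F=\lambda^w$. By
Remark~\ref{rem:gaps}, each $w$ with $d(\lambda^w)\ne0$ arises from
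exactly $\prod_{t\ge2}\binom{w_t+q_t-1}{w_t}$ frames. So the
sum~\eqref{eq:diff} equals $\Phi(q_2,\ldots,q_r)\ne0$, a contradiction.

(b) Use the ordinary version of Lemma~\ref{lem:frame}, with
$d(\lambda)=\lambda(\alpha)-\lambda(\beta)$. A shape with $r$ corners and
order $m$ is now given by two compositions of $m$, namely $w$ for the
columns and $w'$ for the rows. The polynomial becomes
\[
\sum_{w,w'}d(\lambda^{w,w'})\prod_{t=2}^r
\binom{w_t+q_t-1}{w_t}\binom{w'_t+q'_t-1}{w'_t},
\]
and it is again nonzero. Choose $1=q_1<\cdots<q_r$ and
$1=q'_1<\cdots<q'_r$ at which it does not vanish, let
$p>\max(m,q_r,q'_r)$, and take
$\tau=\langle q_1,\ldots,q_r,p^N,q'_r,\ldots,q'_1\rangle$. The rest of
the argument is unchanged, with the row gaps grouped according to $q'$.
\end{proof}

The second general result allows us to remove a common suffix.

\begin{theorem}\label{thm:cancel}
Let $\gamma$ and $\delta$ have the same length, and let $\rho$ be any
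permutation.
\begin{enumerate}
\item[(a)] If $\gamma$ and $\delta$ are involutions and
$\gamma\oplus\rho\approx\delta\oplus\rho$, then $\gamma\approx\delta$.
\item[(b)] If $\gamma\oplus\rho\sw\delta\oplus\rho$, then
$\gamma\sw\delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that all three permutations are nonempty.

(a) Put $d(\lambda)=\lambda_{sym}(\gamma)-\lambda_{sym}(\delta)$, and
suppose that $d$ is not identically zero. The \emph{profile} of a shape
is the weakly decreasing list of the levels of its corners. Profiles are
well-ordered lexicographically, with a proper initial segment counted as
smaller. Among the shapes with $d(\lambda)\ne0$, take those of least
profile. Among these, take one of largest order $m$; this is possible
because the order is at most the sum of the levels. Let the corners of
this shape $\lambda$ have levels $h_1,\ldots,h_r$ from left to right.

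Put $k_t=|\rho|$ if $t\ne r+1-t$. If $t=r+1-t$, let $k_t$ be the least
length of an involution containing $\rho$. The boundary of $\lambda$
consists of $r$ horizontal segments, each followed by a vertical segment.
Lengthen the $t$-th segment of each kind by $k_t$, for every $t$. The
result is a self-conjugate shape $\mu$ of order $m+\sum k_t$, whose
$t$-th corner has level $h_t+k_t$. Let $K_t$ be the rectangle of that
corner.

Take a symmetric full placement on $\mu$, and let $F$ be its frame with
respect to $\rho$. Let $V_t$ be the set of dots which are southwest of an
occurrence of $\rho^{\pm1}$ inside $K_t$. The white dots are those in
$\bigcup V_t$. We claim that
\begin{equation}\label{eq:V}
|V_t|\le h_t .
\end{equation}
If $V_t$ is nonempty, an occurrence in $K_t$ which starts furthest right
is disjoint from $V_t$. So the dots of $K_t$ outside $V_t$ contain $\rho$
or $\rho^{-1}$. If $t=r+1-t$, they also form an involution. In either
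case there are at least $k_t$ of them, which proves~\eqref{eq:V}.

Each corner of $\lambda_F$ is a white box, so all of its dots lie in some
$V_t$. Assign the corner to one such $t$. Different corners have
incomparable sets of dots. So, for each $t$, one of the following holds:
\begin{itemize}
\item exactly one corner is assigned to $t$, its set of dots is $V_t$,
and $|V_t|=h_t$;
\item every corner assigned to $t$ has level less than $h_t$.
\end{itemize}
Unless the first alternative holds for every $t$, the profile of
$\lambda_F$ is smaller than that of $\lambda$.

Now suppose that $d(\lambda_F)\ne0$. Then the first alternative holds for
every $t$, and the two profiles agree. Each $K_t$ has exactly $k_t$ dots
outside $V_t$, and these sets cover $F$. So $\lambda_F$ has order at
least $m$, and the choice of $\lambda$ forces equality. It follows that
these sets are disjoint and consist of dots of $F$. Thus each $K_t$
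contains exactly $k_t$ dots of $F$, and none of these lies in another
$K_u$. Their columns therefore end on the $t$-th horizontal segment, and
their rows end on the $t$-th vertical segment.

Deleting the rows and columns of $F$ from $\mu$ now gives $\lambda$, so
$\lambda_F\subseteq\lambda$. The dots belonging to the $t$-th corner of
$\lambda$ are $V_t$, and they also belong to a corner of $\lambda_F$.
Hence $\lambda_F=\lambda$.

At least one frame has $\lambda_F=\lambda$. To see this, start with a
symmetric full placement on $\lambda$. Fill the new $k_t\times k_t$
square at the $t$-th corner of $\mu$ with $\rho$ if $t<r+1-t$, with
$\rho^{-1}$ if $t>r+1-t$, and otherwise with a shortest involution
containing $\rho$. All boxes of $\lambda$ are white, and by~\eqref{eq:V}
no new dot is white. So~\eqref{eq:frame} shows that
$\mu_{sym}(\gamma\oplus\rho)-\mu_{sym}(\delta\oplus\rho)$ is a positive
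multiple of $d(\lambda)$, a contradiction.

(b) Repeat the proof with the ordinary version of Lemma~\ref{lem:frame},
taking every $k_t=|\rho|$ and filling every new square with $\rho$.
\end{proof}

\section{Prefixes which are not involutions}\label{sec:noninv}

The relation $\approx$ cannot distinguish a pattern from its inverse. For
example, $231\approx312$, contrary to a remark in the last section
of~\cite{Jag}. The inequality $I_{10}(231564)\ne I_{10}(312564)$ reported
there shows instead that Theorem~\ref{thm:jag} fails for general
prefixes. We therefore need finer invariants.

For $0\le b\le k$, let $M_\alpha(b,k)$ be the number of $\pi\in\Sym{k}$
such that $\alpha\le\pi$ and $\pi^{[b]}$ is an involution. The values $b$
for which $\alpha^{[b]}$ is an involution were used, up to inversion, by
Jaggard~\cite{Jag2} for a different notion of containment.

\begin{lemma}\label{lem:M}
If $\alpha$ and $\beta$ may be exchanged, then $M_\alpha=M_\beta$.
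\end{lemma}

\noindent The proof is postponed to the end of the section. We first draw
some consequences.

\begin{cor}\label{cor:sw}
Suppose that $\alpha,\beta\in\Sym{j}$ may be exchanged. Then
$S_n(\alpha\oplus\tau)=S_n(\beta\oplus\tau)$ for all $n$ and $\tau$, and
$\alpha\sw\beta$. Moreover, for each $b\le j$, the pattern $\alpha^{[b]}$
is an involution if and only if $\beta^{[b]}$ is.
\end{cor}
\begin{proof}
The prefixes $\alpha\oplus\tau$ and $\beta\oplus\tau$ may also be
exchanged. Apply Lemma~\ref{lem:M} to them with $b=0$, and then use
Theorem~\ref{thm:conv}(b). For the last claim, take $k=j$ in
Lemma~\ref{lem:M}.
\end{proof}

Put $L(x,y)=R(x,y)\cup R(y,x)$. In a symmetric full placement on
$L(k,2k-b)$, the first $k$ columns form a permutation $\pi\in\Sym{k}$.
Its top $k-b$ dots lie above the square $R(k,k)$, and the other $b$ lie
symmetrically inside that square. Each $\pi$ for which $\pi^{[b]}$ is an
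involution arises in this way from exactly one placement.

Let $\partial(\sigma)$ be the least number of dots which must be deleted
from $\sigma$ to leave a pattern contained in $\sigma^{-1}$.

\begin{lemma}\label{lem:def}
If $\alpha$ and $\beta$ may be exchanged, then
$\partial(\alpha\oplus\tau)=\partial(\beta\oplus\tau)$ for every $\tau$.
\end{lemma}
\begin{proof}
The placement on $L(n,2n)$ corresponding to $\pi\in\Sym{n}$ avoids
$\sigma$ exactly when $\pi$ avoids both $\sigma$ and $\sigma^{-1}$. By
Theorem~\ref{thm:conv}(a), the number of such $\pi$ is the same for
$\sigma=\alpha\oplus\tau$ as for $\sigma=\beta\oplus\tau$. By
Corollary~\ref{cor:sw}, so is $S_n(\sigma)=S_n(\sigma^{-1})$. By
inclusion--exclusion, so is the number of $\pi\in\Sym{n}$ which contain
both $\sigma$ and $\sigma^{-1}$.

The least $n$ for which such a $\pi$ exists is
$|\sigma|+\partial(\sigma)$. Indeed, two such occurrences share at least
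$2|\sigma|-n$ dots. Conversely, $\sigma$ and $\sigma^{-1}$ can be glued
along any common pattern, by merging their horizontal orders and merging
their vertical orders.
\end{proof}

A periodic suffix forces $\sigma$ and $\sigma^{-1}$ to be matched with a
shift. This lets us compare the prefix with a pattern of our choice.

\begin{lemma}\label{lem:shift}
Let $\kappa$ be an indecomposable non-involution, let $\varphi$ be any
permutation, and let $2N>|\varphi|+|\kappa|$. Let $\sigma$ be the sum of
$\varphi$ and $N$ copies of $\kappa\oplus\kappa^{-1}$. Then
$\partial(\sigma)\le|\kappa|$ if and only if
$\varphi\le\varphi^{-1}\oplus\kappa^{-1}$.
\end{lemma}
\begin{proof}
If $\varphi\le\varphi^{-1}\oplus\kappa^{-1}$, then deleting the last
component of $\sigma$ leaves a pattern contained in $\sigma^{-1}$.

Conversely, suppose that all but at most $|\kappa|$ dots of $\sigma$ can
be embedded in $\sigma^{-1}$. Number the last $2N$ components of $\sigma$
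and of $\sigma^{-1}$ from $1$ to $2N$. More than $|\varphi|$ of the
numbered components of $\sigma$ are kept intact, and each of these is
sent into a single component of $\sigma^{-1}$. So some component $i$ of
$\sigma$ is sent onto a numbered component $i'$ of $\sigma^{-1}$. We have
$i'\ne i$ because $\kappa\ne\kappa^{-1}$. Reversing the embedding and
reflecting it in the diagonal interchanges $i$ and $i'$, so we may assume
that $i'>i$.

At least $(i'-i)|\kappa|$ of the dots after component $i$ must have been
deleted. Hence $i'=i+1$, and no dot before component $i$ was deleted. If
$\omega$ is the sum of components $1,\ldots,i-1$ of $\sigma$, we obtain
\[
\varphi\oplus\omega\le\varphi^{-1}\oplus\kappa^{-1}\oplus\omega .
\]
Each dot in the image of $\varphi$ has at least $|\omega|$ dots to its
northeast, so it is not in the final copy of $\omega$. Thus
$\varphi\le\varphi^{-1}\oplus\kappa^{-1}$.
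\end{proof}

\begin{prop}\label{prop:tail}
If $\alpha$ and $\beta$ may be exchanged, then $\tl(\alpha)=\tl(\beta)$.
\end{prop}
\begin{proof}
In an occurrence of $\alpha$ in $\alpha^{-1}\oplus\xi$, an initial
sequence of components goes into $\alpha^{-1}$ and the others go into
$\xi$. So $\alpha\le\alpha^{-1}\oplus\xi$ if and only if
$\tl(\alpha)\le\xi$.

Suppose that $\tl(\alpha)\le\xi$ and $|\xi|\ge2$. We show that
$\tl(\beta)\le\xi$. Choose $\eta\ne\xi$ of the same length as $\xi$, and
define $\kappa$ by $\kappa^{-1}=\xi^{-1}\ominus\eta$. Then $\kappa$ is
indecomposable and is not an involution. Also $\kappa^{-1}$ contains
$\xi^{-1}$. It avoids $1\oplus\xi^{-1}$, which is not a skew sum and is
longer than both summands. We have
\[
\alpha\oplus\xi^{-1}\le\alpha^{-1}\oplus\xi\oplus\kappa^{-1}.
\]
Apply Lemma~\ref{lem:shift} to $\varphi=\alpha\oplus\xi^{-1}$ and to
$\varphi=\beta\oplus\xi^{-1}$. Together with Lemma~\ref{lem:def}, this
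gives
\[
\beta\oplus\xi^{-1}\le\beta^{-1}\oplus\xi\oplus\kappa^{-1}.
\]
No dot of $\beta$ is sent into $\kappa^{-1}$, as $\kappa^{-1}$ would then
contain $1\oplus\xi^{-1}$. So $\beta\le\beta^{-1}\oplus\xi$, as claimed.

If $|\tl(\alpha)|\ge2$, take $\xi=\tl(\alpha)$. If $|\tl(\alpha)|=1$,
take both $\xi=12$ and $\xi=21$. If $\tl(\alpha)$ is empty, then
$\partial(\beta)=\partial(\alpha)=0$, so $\tl(\beta)$ is empty. In every
case $\tl(\beta)\le\tl(\alpha)$, and the reverse containment follows by
symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\alpha$ and $\beta$ may be exchanged, then so may $\alpha\oplus\tau$
and $\beta\oplus\tau$, and Theorem~\ref{thm:conv}(a) gives
$\alpha\oplus\tau\approx\beta\oplus\tau$. The converse is the case of
square shapes. This proves (i).

Part (ii) follows from Proposition~\ref{prop:tail},
Corollary~\ref{cor:sw} and Theorem~\ref{thm:cancel}(b).

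In (iii), sufficiency is Theorem~\ref{thm:jag}. For necessity, the tails
agree by (ii), so the heads are $\alpha^{[b]}$ and $\beta^{[b]}$ for the
same $b$. By Corollary~\ref{cor:sw}, $\hd(\beta)$ is an involution. We
have $\alpha\approx\beta$ by (i), and Theorem~\ref{thm:cancel}(a) gives
$\hd(\alpha)\approx\hd(\beta)$.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:M}}

For $x,y\ge1$, count the symmetric full placements on $L(x,y)$ which have
no occurrence of $\alpha$ inside $R(x,y)$. Let $e(x,y)$ be this number
minus the corresponding number for $\beta$. By our description of the
placements on $L(k,2k-b)$, it is enough to show that $e$ vanishes.

Suppose not, and let $m$ be the least value of $\max(x,y)$ for which
$e(x,y)\ne0$. The prefixes $\alpha^{-1}$ and $\beta^{-1}$ may also be
exchanged, and passing to them interchanges $x$ and $y$. So we may assume
that the polynomial
\[
\Psi(q)=\sum_{w=0}^{m-1}e(m-w,m)\binom{w+q-1}{w}
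\]
is nonzero. Choose an integer $q\ge1$ with $\Psi(q)\ne0$, put $c=q+m$,
and choose $p>2c$ and $N>2c$. Let
\[
\tau=\langle 2q,p^N,q\rangle,\qquad n=|\tau|+c .
\]
Equation~\eqref{eq:frame} is not available here, so we argue directly.

Let $\pi\in\Sym{n}$ be an involution containing $\tau$. Since $p>c$,
Lemma~\ref{lem:rigid} shows that $\tau$ has only one maximal anchor in
$\pi$. So the boxes southwest of occurrences of $\tau$ form a rectangle.

Moreover, every occurrence $O$ of $\tau$ lies in the frame $F$. Indeed,
any occurrence of $\tau^{\pm1}$ misses at most $c$ dots of $\pi$, and so
it contains two long blocks of $O$. No dot of $O$ is southwest of two
different blocks of $O$, so no dot of $O$ is white.

The rectangle is therefore determined by $F$. If the core is nonempty,
deleting the rows and columns of $F$ turns this rectangle into some
$R(x_F,y_F)$, and $\lambda_F=L(x_F,y_F)$. Now $\pi$ contains
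$\alpha\oplus\tau$ exactly when its core has an occurrence of $\alpha$
inside $R(x_F,y_F)$. Involutions with an empty core avoid both
$\alpha\oplus\tau$ and $\beta\oplus\tau$. The first part of
Lemma~\ref{lem:frame} thus gives
\begin{equation}\label{eq:e}
I_n(\alpha\oplus\tau)-I_n(\beta\oplus\tau)=\sum_F e(x_F,y_F),
\end{equation}
where the sum is over the frames with nonempty $\lambda_F$.

If $e(x_F,y_F)\ne0$, then $F$ has at most $n-m=|\tau|+q$ dots. It
contains an occurrence $O$ of $\tau$ and an occurrence $O'$ of
$\tau^{-1}$, and each of these misses at most $q$ dots of $F$. So they
share a long block $Z$, say the $i$-th of $O$ and the $i'$-th of $O'$.
Northwest of $Z$ they have $2q+(i-1)p$ and $q+(i'-1)p$ dots,
respectively. These numbers differ by at most $q$, and $p>2q$, so $i=i'$.
The part of $O$ northwest of $Z$, together with $Z$ and the part of $O'$
southeast of $Z$, has pattern $\Pi=\langle2q,p^N,2q\rangle$. As
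$|\Pi|=|\tau|+q$, this is the whole frame.

The involution $\Pi$ avoids $1\oplus\tau$, and the maximal anchor of
$\tau$ in $\Pi$ is $(0,q)$. If $w$ of the $m$ columns outside $F$ lie in
gaps $1,\ldots,q$ and the others lie in gap $0$, then
$(x_F,y_F)=(m-w,m)$. By Remark~\ref{rem:gaps} there are
$\binom{w+q-1}{w}$ such frames whenever $e(m-w,m)\ne0$. So the
sum~\eqref{eq:e} equals $\Psi(q)\ne0$, a contradiction. \qed

\section{Layered prefixes and the patterns $231$ and $312$}\label{sec:layered}

We now evaluate $M_\alpha(b,j+1)$ for some particular
$\alpha\in\Sym{j}$. For a layered prefix, these numbers reveal the size
of the last layer.

\begin{lemma}\label{lem:last}
Let $\alpha=\gamma\oplus J_a\in\Sym{j}$, where $\gamma$ is layered and
nonempty. Then
\[
M_\alpha(j+1-s,\,j+1)=
\begin{cases}
j(s+1)+1+s,&1\le s<a,\\
j(s+1)+1,&s=a.
\end{cases}
\]
\end{lemma}

\begin{ex}
Ten permutations in $\Sym{4}$ contain $123$, and ten contain $132$.
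Deleting the letter $4$ leaves an involution in seven of the former and
in eight of the latter. So $123$ and $132$ may not be exchanged.
\end{ex}

\begin{proof}[Proof of Lemma~\ref{lem:last}]
Put $b=j+1-s$, $g=|\gamma|$ and
$Z=\alpha^{[b-1]}=\gamma\oplus J_{a-s}$.

We first describe the involutions $B\in\Sym{b}$ which contain $Z$. By
Lemma~\ref{lem:run}, the spare dots of $B$ form a run, and this run is
symmetric about the diagonal. So it is either a sequence of consecutive
fixed points or a decreasing run centred on the diagonal.

Let $f$ be the number of fixed points of $Z$. There are $b$ ways to
insert a fixed point into $Z$. They give $b-f$ different involutions,
since two adjacent spare fixed points arise precisely by splitting a
fixed point of $Z$ into $12$. The involutions $B$ with no spare fixed
point have a decreasing run of even length. They arise, once each, by
splitting a fixed point of $Z$ into $21$. So there are $b$ involutions
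$B$ in all.

Let $u$ be the number of these whose dot in column $g+1$ is spare. If
that dot is a fixed point, then $B=\gamma\oplus1\oplus J_{a-s}$.
Otherwise $B$ is obtained from $Z$ by lengthening one layer. This layer
must be either the last layer of $\gamma$ or, when $s<a$, the layer
$J_{a-s}$. Hence $u=3$ if $s<a$, and $u=2$ if $s=a$.

Now consider the $\pi\in\Sym{j+1}$ which contain $\alpha$ and for which
$\pi^{[b]}$ is an involution. Call the top $s$ dots of $\pi$ \emph{high}
and the others \emph{low}. We count three sets.

\emph{Some high dot is spare.} Here $\pi^{[b]}=\alpha^{[b]}$ is
automatically an involution. There are $(j+1)s$ ways to insert a high dot
into $\alpha$. The spare high dots of $\pi$ form a run, and two adjacent
ones arise by splitting one of the top $s-1$ dots of $\alpha$ into $12$
or $21$. So there are $(j+1)s-2(s-1)$ such $\pi$.

\emph{Some low dot $z$ is spare.} Here $B=\pi^{[b]}$ contains $Z$, with
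$z$ spare. The high dots decrease, and they lie just after the $g$-th dot
of $B\setminus\{z\}$. If the dot in column $g+1$ of $B$ is spare, the
high dots can be divided between its two sides in $s+1$ ways, and other
choices of $z$ give nothing new. If it is not spare, all spare dots of
$B$ lie on one side of it, and $\pi$ is determined by $B$. So there are
$b+su$ such $\pi$.

\emph{Both a high dot and a low dot are spare.} By Lemma~\ref{lem:run},
the dots of heights $b$ and $b+1$ are spare. So $\pi$ is obtained by
splitting the dot of height $b$ in $\alpha$, and there are $2$ such
$\pi$.

The total is $(j+1)s-2(s-1)+b+su-2=j(s+1)+1+s(u-2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layered}]
Sufficiency follows from Theorems~\ref{thm:jag} and~\ref{thm:bms}.
Suppose that the layered prefix $\alpha\in\Sym{j}$ may be exchanged with
$\beta$.

Every $\alpha^{[b]}$ is an involution, so by Corollary~\ref{cor:sw} every
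$\beta^{[b]}$ is one. This forces $\beta$ to be layered, as was observed
in~\cite{Jag2}. Indeed, since $\beta$ and $\beta^{[j-1]}$ are
involutions, deleting the top dot of $\beta$ and deleting its last dot
give the same pattern. By Lemma~\ref{lem:run} these dots lie in one run,
so the last component of $\beta$ is decreasing. We remove it and repeat.

We may replace $\alpha$ and $\beta$ by $\alpha^*$ and $\beta^*$, so that
both begin with $1$. We prove that $\alpha=\beta$ by induction on $j$,
the case $j=1$ being clear. For $j\ge2$, write $\alpha=\gamma\oplus J_a$
and $\beta=\delta\oplus J_{a'}$, where $\gamma$ and $\delta$ are
nonempty. Lemmas~\ref{lem:M} and~\ref{lem:last}, with $s=\min(a,a')$,
show that $a=a'$. By Theorems~\ref{thm:conv}(a) and~\ref{thm:cancel}(a)
we have $\gamma\approx\delta$. So $\gamma$ and $\delta$ may be exchanged,
and they are equal by induction.
\end{proof}

The same numbers rule out the Stankova--West pairs.

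\begin{prop}\label{prop:231}
For no $\rho$ may $231\oplus\rho$ and $312\oplus\rho$ be exchanged.
\end{prop}
\begin{proof}
Let $\alpha\in\Sym{j}$ be either of the two prefixes. We compute
$M_\alpha(3,j+1)$. Since $\alpha^{[3]}$ is not an involution, a spare dot
$z$ of a permutation $\pi$ being counted is one of its three lowest dots.

Suppose that $z$ lies in one of the $j-3$ columns $5,\ldots,j+1$. Then it
is the rightmost of the three lowest dots, so $\pi$ determines $z$. In
either case, exactly two of its three possible heights make $\pi^{[3]}$
an involution.

Otherwise $\pi=\omega\oplus\rho$ with $\omega\in\Sym{4}$. For $231$ the
possible $\omega$ are $1342$, $2413$, $3241$ and $3421$. For $312$ they
are $1423$, $2413$, $4123$, $4132$ and $4213$. The totals are $2(j-3)+4$
and $2(j-3)+5$, and Lemma~\ref{lem:M} applies.
\end{proof}

\section{Classifying prefixes}\label{sec:class}

Our results combine as follows.

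\begin{theorem}\label{thm:class}
Suppose that $\hd(\alpha)$ is empty, is layered, or has length at most
$6$. Then $\alpha$ and $\beta$ may be exchanged if and only if
$\alpha^*=\beta^*$.
\end{theorem}
\begin{proof}
Only necessity remains to be shown. By Theorem~\ref{thm:main}(ii) we can
write $\alpha=\gamma\oplus\rho$ and $\beta=\delta\oplus\rho$, where
$\gamma$ and $\delta$ are the heads. If they are empty, then
$\alpha=\beta$. Otherwise it suffices to show that $\gamma^*=\delta^*$.

If $\gamma$ is layered, then Theorem~\ref{thm:main}(iii) shows that
$\gamma$ and $\delta$ may be exchanged, and Theorem~\ref{thm:layered}
applies. If $|\gamma|\le6$, we apply Proposition~\ref{prop:comp} to
$\gamma\sw\delta$. Its second alternative is excluded by
Proposition~\ref{prop:231}.
\end{proof}

\begin{cor}\label{cor:count}
Theorem~\ref{thm:class} applies to all but $O((j-7)!)$ prefixes in
$\Sym{j}$. The number of exchange classes in $\Sym{j}$ is
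\[
j!-(j-2)!-(j-3)!-(j-4)!-(j-5)!-(j-6)!+O\bigl((j-7)!\bigr).
\]
\end{cor}
\begin{proof}
Let $j\ge25$. We bound the number of $\alpha$ with $|\hd(\alpha)|\ge7$.
At most $\sum_{k=7}^{j-7}k!\,(j-k)!=O((j-7)!)$ permutations are sums of
two parts which both have length at least $7$.

Any other $\alpha$ has a component $\kappa$ with at most $6$ dots before
it and at most $6$ after it. A head of length at least $7$ includes
$\kappa$, so $\kappa\le\alpha^{-1}$. As $\kappa$ is longer than all other
components, it must be an involution. There are only $(j!)^{1/2+o(1)}$
such $\alpha$. This proves the first claim.

Each exchange class is a union of fibres of the map
$\alpha\mapsto\alpha^*$. It is a single fibre unless all of its members
have heads of length at least $7$. There are $j!-\sum_{k=2}^j(j-k)!$
fibres, and the second claim follows.
\end{proof}

Theorem~\ref{thm:class} leaves open the prefixes whose head is not
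layered and has length at least $7$. We expect that they behave in the
same way.

\begin{conj}\label{conj}
Two prefixes $\alpha$ and $\beta$ may be exchanged if and only if
$\alpha^*=\beta^*$.
\end{conj}

\noindent By Corollary~\ref{cor:sw} and Proposition~\ref{prop:231}, this
would follow from an affirmative answer to Vatter's question on
shape-Wilf-equivalence. In the other direction, an exchange between
prefixes with $\alpha^*\ne\beta^*$ would give a shape-Wilf-equivalence
which does not follow from the results of~\cite{BWX} and~\cite{SW}.

Two separate difficulties remain. When the head is an involution,
Theorem~\ref{thm:main}(iii) is an exact criterion, and what is missing is
the classification of non-layered involutions under $\approx$. When the
head is not an involution, as for $231\oplus312$, part (ii) gives only
necessary conditions. An affirmative answer to the following question
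would show that every exchange comes from Theorem~\ref{thm:jag}.

\begin{question}
If $\alpha$ and $\beta$ may be exchanged, must we have
$\alpha=\gamma\oplus\rho$ and $\beta=\delta\oplus\rho$ for some $\rho$
and some (possibly empty) involutions $\gamma$ and $\delta$?
\end{question}

\end{document}
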